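# The exact law of the iterated logarithm for convex M-estimators, with finite-sample bounds in every dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Schreuder, Brunel and Dalalyan gave a time-uniform deviation bound for one-dimensional convex M-estimators, with leading term $3.4(\sigma/\alpha)\sqrt{\ln\ln n/n}$. Under their assumptions alone, we prove an explicit bound in every dimension. Its leading constant is $2\sqrt2$, which is optimal, and its dependence on the dimension has optimal order. We also bound the estimator by a single random walk, up to a remainder of order $n^{-3/4}$ times logarithms. Finally, we find an integral test that characterizes the boundaries eventually respected by all such estimators. It differs from the Kolmogorov–Erdős test.

## 1. Setting and previous results

Let $Y,Y_1,Y_2,\dots$ be i.i.d. Let $\Theta\subset\mathbb R^d$ be convex, let $\theta^*\in\Theta$, and let $\phi(y,\theta)$ be a real, jointly measurable loss. Put
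$$\ell(\theta)=\phi(Y,\theta)-\phi(Y,\theta^*),\qquad \Phi(\theta)=\mathbb E\,\ell(\theta).$$
A bar with index $n$ denotes the average over $Y_1,\dots,Y_n$. An M-estimator $\hat\theta_n$ is any minimizer of $\bar\ell_n$. We call $X$ *$v$-sub-Gaussian* if $\mathbb Ee^{sX}\le e^{s^2v^2/2}$ for all real $s$.

Throughout, we assume the following for some $\alpha,\sigma>0$ and $r\in(0,\infty]$.

- **(A1)** $\ell$ is almost surely convex, and each $\ell(\theta)$ is integrable.
- **(A2)** $\Phi(\theta)\ge\frac\alpha2\|\theta-\theta^*\|^2$ for $\theta\in\Theta$ with $\|\theta-\theta^*\|\le r$.
- **(A3)** For the same $\theta$, the variable $\ell(\theta)-\Phi(\theta)$ is $\sigma\|\theta-\theta^*\|$-sub-Gaussian.

For $d=1$, these follow from the assumptions of Theorem 1 of [1], which we quote from the arXiv version. That theorem asserts that, with probability at least $1-\delta$,
$$|\hat\theta_n-\theta^*|\le\frac{3.4\,\sigma}{\alpha}\sqrt{\frac{\ln\ln 2n+0.72\ln(10.4/\delta)}{n}}\tag{1}$$
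for all $n$ from the first time the right side is at most $r$. The arXiv proof applies a random-walk inequality of Howard et al. [2] to sums whose summands change with $n$. That step needs a further argument, and we do not use (1).

The multivariate theorem of [1] is dimension-free. It requires a Lipschitz loss of a linear predictor, bounded features and global curvature. Replacing global by local curvature is the first open problem listed there.

The closest other results that I know are as follows.

- Sharp time-uniform bounds are known for means [2] and quantiles [3]. Ferger [4] bounds the tails of $\sup_{k\ge n}|\hat\theta_k-\theta^*|$ for scalar convex M-estimators.
- For fixed $n$, Zekhnini, Escande and Iutzeler [5] obtain the rate $\sqrt{d/n}$ under local quadratic growth, even for nonconvex losses. They need sub-Gaussian increments between *all pairs* of parameters, and their constants are unspecified.
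- Carmon, Livni and Yehudayoff [6] bound the excess risk at fixed $n$ for bounded Lipschitz convex losses.
- Asymptotic expansions and iterated logarithm laws are classical under differentiability conditions at the population level [7, 8].

Condition (A3) controls only increments from $\theta^*$. It gives no modulus of continuity, so the usual net and chaining arguments do not apply directly.

## 2. Results

Define
$$R_n=\sup\{\|\theta-\theta^*\|:\theta\in\Theta,\ \bar\ell_n(\theta)\le0\}.$$
Every M-estimator satisfies $\|\hat\theta_n-\theta^*\|\le R_n$. Probabilities of exceptional events are outer probabilities where necessary. For $\delta\in(0,1)$ and real $n\ge1$, let
$$x_n=\ln(1/\delta)+\ln(4+\ln n)+2\ln\ln(4+\ln n).$$

**Theorem 1 (every dimension).** Assume (A1)–(A3).

(a) Let $N\ge1$, $0<t\le r$, $0<\lambda<1/2$ and $u=N\alpha^2t^2/(8\sigma^2)$. Then
$$\mathbb P(\exists n\ge N:R_n>t)\le\lambda^{-d}e^{-(1-12\lambda)u}.$$
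If $d=1$, this probability is also at most $2e^{-u}$.

(b) Put
$$u_n=\begin{cases}x_n+\ln(23+8x_n),&d=1,\\ x_n+(d+1)\ln\left(190+\dfrac{44x_n}{d+1}\right),&d\ge2,\end{cases}\qquad t_n=\frac{2\sigma}{\alpha}\sqrt{\frac{2u_n}{n}}.$$
With probability at least $1-\delta$, we have $R_n\le t_n$ for every $n$ such that $t_n\le r$.

For fixed $d$, as $\ln\ln n+\ln(1/\delta)\to\infty$,
$$t_n=(2\sqrt2+o(1))\frac\sigma\alpha\sqrt{\frac{\ln\ln n+\ln(1/\delta)}n}.$$
For all values of the parameters, $t_n\le10(\sigma/\alpha)\sqrt{(d+x_n)/n}$. The point $\theta^*$ may lie on the boundary of $\Theta$.

Now suppose that $\theta^*$ is interior. Lemma 5 provides a centered random subgradient $g\in\partial\ell(\theta^*)$ and a finite $\gamma\ge1$ such that each $\langle g,v\rangle$ is $\gamma\sigma\|v\|$-sub-Gaussian. One can take $\gamma=1$ if $d=1$ or if $\Phi$ is differentiable at $\theta^*$.

**Theorem 2 (reduction to a random walk).** Assume (A1)–(A3) with $\theta^*$ interior, and fix any such $g$ and $\gamma$. Put $q_n=\sqrt{(d+x_n)/n}$. There are $c,C>0$, depending only on $\gamma$, such that with probability at least $1-2\delta$,
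$$R_n\le\frac2\alpha\|\bar g_n\|+C\frac\sigma\alpha\,q_n^{3/2}\ln\frac1{q_n}\tag{2}$$
for all $n$ with $q_n\le c\min(1,\alpha r/\sigma)$.

If $\gamma=1$, then with probability at least $1-3\delta$, for the same $n$,
$$R_n\le\frac{2\sigma}{\alpha}\Big(1+\frac1{x_n}\Big)\frac{\sqrt d+\sqrt{2x_n+2\ln(1+x_n)}}{\sqrt n}+C\frac\sigma\alpha\,q_n^{3/2}\ln\frac1{q_n}.\tag{3}$$

When $n\to\infty$ and $d+\ln(1/\delta)=o(n)$, the radius in (3) is
$$(1+o(1))\,\frac{2\sigma}{\alpha}\,\frac{\sqrt d+\sqrt{2\ln\ln n+2\ln(1/\delta)}}{\sqrt n}.\tag{4}$$

Write $L_j$ for the $j$-fold iterated logarithm. For a positive nondecreasing sequence $\psi$, set
$$J_d(\psi)=\sum_{n\ge16}\frac{(L_2n)^{d/2-1}}{n\,L_3n}\,e^{-\psi(n)^2/2}.$$

**Theorem 3 (exact integral test and optimality).** Fix $d,\alpha,\sigma$.

(a) If $J_d(\psi)<\infty$, then in every model satisfying (A1)–(A3) with $\theta^*$ interior, almost surely, for all large $n$, every minimizer satisfies
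$$\|\hat\theta_n-\theta^*\|\le\frac{2\sigma}{\alpha}\frac{\psi(n)}{\sqrt n}.\tag{5}$$

(b) If $J_d(\psi)=\infty$, there is a model in which, almost surely, every minimizer violates (5) for infinitely many $n$.

(c) Fix $n$. Suppose that $\mathbb P(\|\hat\theta_n-\theta^*\|>2\sigma z/(\alpha\sqrt n))\le\delta$ in every model. Then $\mathbb P(\chi_d>z)\le\delta$, where $\chi_d$ is the norm of a standard Gaussian vector in $\mathbb R^d$.

The models used for (b) and (c) have $\Theta=\mathbb R^d$, $r=\infty$, $\gamma=1$ and a coercive loss.

By (b) and (c), none of the coefficients of $\sqrt d$, $\ln\ln n$ and $\ln(1/\delta)$ in (4) can be lowered. Moreover, the boundary given for large $n$ by
$$\psi(n)^2=2L_2n+d\,L_3n+\epsilon L_4n$$
is eventually respected in every model of (a) **if and only if $\epsilon>0$**.

For the norm of a Gaussian random walk, the Kolmogorov–Erdős test gives the critical coefficient $d+2$ for $L_3n$. Thus (a) is strictly stronger than what follows from bounding the estimator by $(2/\alpha)\|\bar g_n\|$, even when $d=1$.

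**Scope.** The lower-order terms in Theorem 1 are not optimal. For $d=1$, its radius is smaller than (1) once $x_n$ exceeds a large absolute constant. At $n=100$ and $\delta=0.05$ it is about 18% larger. The remark in Section 4 beats (1) for all $n$ and $\delta$, under stronger hypotheses that the standard examples satisfy. Our results do not replace the dimension-free bound of [1] for linear prediction when $d\gg n$.

**Normalization.** In the proofs we use the parameter $\frac{\alpha}{2\sigma}(\theta-\theta^*)$ and the loss $\frac{\alpha}{2\sigma^2}\ell$. This reduces everything to
$$\theta^*=0,\qquad\sigma=1,\qquad\alpha=2.$$
Write $K_t=\{\theta\in\Theta:\|\theta\|\le t\}$. Then $\Phi(\theta)\ge\|\theta\|^2$ on $K_r$.

## 3. A uniform lower bound for random convex functions

The next lemma replaces chaining. If a convex function is unusually small at one point, it is unusually small on a shrunken copy of the whole domain, and an integral detects this.

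The homothety is familiar from the analysis of simulated annealing [9]. The use of reverse submartingales for time-uniform bounds follows Manole and Ramdas [10].

**Lemma 4.** Let $K\subset\mathbb R^d$ be nonempty, bounded and convex. Let $f,f_1,f_2,\dots$ be i.i.d., jointly measurable random convex functions on $K$ with finite mean $F\ge0$. Suppose that, for some $s>0$ and $a,\rho\ge0$,
$$\ln\mathbb Ee^{\pm s(f(\theta)-F(\theta))}\le s\,(a+\rho F(\theta))\qquad(\theta\in K).$$
Let $0<\lambda<1$ and $\kappa=\frac{1+\lambda}{1-\lambda}$, and assume $\kappa\rho\le1$. Let $N\ge1$ and $x>0$.

Then there is a deterministic $\bar z\in K$ such that, with probability at least $1-e^{-x}$, for all $n\ge N$ and all $w\in K$,
$$\bar f_n(w)>(1-\kappa\rho)F\big((1-\lambda)w+\lambda\bar z\big)-\kappa\Big(a+\frac{x+d\ln(1/\lambda)}{sN}\Big).$$

*Proof.* Rounding up, we may assume that $N$ is an integer. Put
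$$\beta=\frac{sN}{1+\lambda},\qquad F_\pm=(1\pm\rho)F\pm a,\qquad H=F_--\lambda F_+.$$
Then $H=(1-\lambda)(1-\kappa\rho)F-(1+\lambda)a$ is convex.

Let $dz$ be Lebesgue measure on the affine hull of $K$. Let $\pi(dz)=Z^{-1}e^{-\beta\lambda F_+(z)}dz$ be normalized to a probability measure on $K$, and let $\bar z$ be its barycenter. Define
$$G_n=\int e^{\beta(F_--\bar f_n)(y)}\,\pi(dy)\int e^{\beta\lambda(\bar f_n-F_+)(z)}\,\pi(dz).$$

By hypothesis, $\mathbb Ee^{s(F_--f)(y)}\le1$ and $\mathbb Ee^{s(f-F_+)(z)}\le1$. Hölder's inequality with weights $\frac1{1+\lambda}$ and $\frac\lambda{1+\lambda}$, together with independence, gives $\mathbb EG_N\le1$.

For fixed $(y,z)$, the total exponent in $G_n$ is an average of i.i.d. variables. It is therefore a reverse martingale for the exchangeable filtration. Hence $(G_n)_{n\ge N}$ is a nonnegative reverse submartingale. By Doob's inequality, with probability at least $1-e^{-x}$, we have $G_n<e^x$ for all $n\ge N$.

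Fix $w\in K$ and put $y_z=(1-\lambda)w+\lambda z$. The first factor of $G_n$ equals $Z^{-1}\int_Ke^{\beta(H-\bar f_n)(y)}dy$. Restrict this integral to $\{y_z:z\in K\}$. The Jacobian of $z\mapsto y_z$ is at least $\lambda^d$, and $\bar f_n(y_z)\le(1-\lambda)\bar f_n(w)+\lambda\bar f_n(z)$. So the first factor is at least
$$\lambda^de^{-\beta(1-\lambda)\bar f_n(w)}\int e^{\beta H(y_z)-\beta\lambda(\bar f_n-F_+)(z)}\,\pi(dz).$$
Multiply by the second factor, and apply Cauchy–Schwarz and then Jensen's inequality:
$$G_n\ge\lambda^de^{-\beta(1-\lambda)\bar f_n(w)}\Big(\int e^{\beta H(y_z)/2}\pi(dz)\Big)^2\ge\lambda^de^{\beta[H(y_{\bar z})-(1-\lambda)\bar f_n(w)]}.$$
Since $\beta(1-\lambda)=sN/\kappa$, the inequality $G_n<e^x$ gives the claim. ∎

## 4. Proof of Theorem 1

**(a)** Here $u=Nt^2/2$. If $R_n>t$, convexity and $\bar\ell_n(0)=0$ give a point $w\in\Theta$ with $\|w\|=t$ and $\bar\ell_n(w)\le0$.

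Apply Lemma 4 to $f=\ell$ on $K_t$, with
$$s=(1-2\lambda)^3,\qquad a=st^2/2,\qquad\rho=0,\qquad x=s^2u-d\ln(1/\lambda).$$
Since $s^2\ge1-12\lambda$, it suffices to bound the probability by $e^{-x}$, and we may assume $x>0$.

If $\|w\|=t$, then $\|(1-\lambda)w+\lambda\bar z\|\ge(1-2\lambda)t$. Also $\kappa(1-2\lambda)\le1$. So on the event of the lemma, for all such $w$ and all $n\ge N$,
$$\bar\ell_n(w)>(1-2\lambda)^2t^2-\kappa st^2\ge0.$$
This proves the general bound.

If $d=1$, there are at most two points $w$ to consider. For each, Doob's inequality gives
$$\mathbb P(\exists n\ge N:\bar\ell_n(w)\le0)\le\mathbb Ee^{-N\bar\ell_{\lceil N\rceil}(w)}\le e^{-Nt^2+Nt^2/2}=e^{-u}.$$

**(b)** Fix an integer $k\ge0$, and put $x=x_{e^k}$ and $u=u_{e^k}$. Split $[e^k,e^{k+1})$ into $M$ intervals of the form $[N,Ne^{1/M})$.

On each interval use $t=\sqrt{2u/(Ne^{1/M})}$. This is at most $t_n$ for every $n$ in the interval. If $t>r$, the theorem makes no claim there. Otherwise we apply (a), with $Nt^2/2\ge u(1-1/M)$.

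For $d=1$, take $M=\lceil u\rceil$. The failure probability in the block is at most $2e(u+1)e^{-u}$. Since $u\le3.14+1.35x$, we have
$$2e(u+1)\le23+8x=e^{u-x}.$$

For $d\ge2$, put $y=x/(d+1)$ and $v=u/(d+1)$, so that $5<v\le5.25+1.24y$. Take $M=\lceil13v\rceil$ and $\lambda=1/M$. The failure probability in the block is at most
$$M^{d+1}e^{-(1-13/M)u}\le\big(e(13v+1)\big)^{d+1}e^{-u}\le(190+44y)^{d+1}e^{-u}.$$

In both cases the block fails with probability at most $e^{-x}$. Finally,
$$\sum_{k\ge0}e^{-x_{e^k}}=\delta\sum_{k\ge4}\frac1{k\ln^2k}\le\frac{\delta}{\ln3}<\delta.\tag{6}$$
This proves (b). The bounds on $u$ also give $t_n\le5\sqrt{(d+x_n)/n}$ in normalized units. ∎

**Remark.** Let $d=1$, in the original units. Suppose that at each $\theta$ with $0<|\theta-\theta^*|\le r$, the centered one-sided derivatives of $\ell$ are $\sigma$-sub-Gaussian. Suppose also that those of $\Phi$ have absolute value at least $\alpha|\theta-\theta^*|$. This covers sub-Gaussian means, as well as quantiles and Huber estimators when the density is locally bounded below.

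Then $|\hat\theta_n-\theta^*|$ obeys (b) with $t_n/2$ in place of $t_n$. Indeed, $\hat\theta_n>\theta^*+t$ forces the right derivative of $\bar\ell_n$ at $\theta^*+t$ to be nonpositive. The same Doob argument now gives $2e^{-4u}$ in (a), and the proof of (b) is unchanged.

The radius $t_n/2$ is smaller than (1) for all $n$ and $\delta$. To see this, put $a=\ln(4+\ln n)\ge1.38$ and note that
$$\tfrac14u_n\le0.34\ln\tfrac1\delta+0.59a+0.79<\ln\tfrac1\delta+1.44a-0.11\le\tfrac{3.4^2}{8}\big(\ln\ln2n+0.72\ln\tfrac{10.4}\delta\big).$$

## 5. Proof of Theorem 2

**Lemma 5.** If $0$ is interior to $\Theta$, there is a measurable $g\in\partial\ell(0)$ with $\mathbb Eg=0$ such that each $\langle g,v\rangle$ is $\gamma\|v\|$-sub-Gaussian, for some finite $\gamma\ge1$. If $d=1$ or $\Phi$ is differentiable at $0$, one can take $\gamma=1$.

*Proof.* For a convex integrand that is integrable near $0$, every element of $\partial\Phi(0)$ is the mean of a measurable selection of $\partial\ell(0)$ [11]. Apply this to $0\in\partial\Phi(0)$ to obtain $g$.

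Apply Fatou's lemma to (A3) at $tv$, with $t\downarrow0$. This shows that the centered directional derivative $\ell'(0;v)-\Phi'(0;v)$ is $\|v\|$-sub-Gaussian. Moreover,
$$-\ell'(0;-v)\le\langle g,v\rangle\le\ell'(0;v).$$
So the coordinates of $g$ are centered with Gaussian tails, and $\gamma$ is finite.

If $\Phi$ is differentiable at $0$, both sides of the right-hand inequality have mean zero. They are then equal almost surely, so $\gamma=1$ works. If $d=1$, choose for $g$ a deterministic convex combination of the two one-sided derivatives that has mean zero. ∎

Set $D(\theta)=\ell(\theta)-\langle g,\theta\rangle$. This function is convex and nonnegative, with mean $\Phi$. As in [6], nonnegativity makes it concentrate faster than $\ell$. In the rest of this section, constants depend only on $\gamma$.

**Lemma 6.** Let $0<q\le c$ with $c$ small enough, and let $0<t\le r$. Put
$$L=\ln(1/q),\qquad\varepsilon=\sqrt q\,L,\qquad v=(1+\gamma)t,\qquad s=\frac{\varepsilon}{3vL}.$$
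Then
$$\ln\mathbb Ee^{\pm s(D(\theta)-\Phi(\theta))}\le s\big(\varepsilon qt+\varepsilon\Phi(\theta)\big)\qquad(\theta\in K_t).\tag{7}$$
Suppose also that $N\ge1$, $x>0$ and $Nq^2\ge d+x$. Then, with probability at least $1-qe^{-x}$, for every $n\ge N$ and $\theta\in K_t$ there is $w\in K_t$ with
$$\|w-\theta\|\le2\varepsilon t,\qquad\bar D_n(\theta)\ge(1-2\varepsilon)\Phi(w)-C\varepsilon qt.\tag{8}$$

*Proof.* Take $c$ so small that $L\ge1$ and $\varepsilon\le1/10$. The variable $X=D(\theta)-\Phi(\theta)$ is $v$-sub-Gaussian. Since $D\ge0$, we also have $\mathbb E|X|\le2\Phi(\theta)$. Start from
$$\ln\mathbb Ee^{\pm sX}\le\tfrac12s^2\,\mathbb E\big[X^2e^{s|X|}\big].$$

On $\{|X|\le vL\}$ we have $X^2e^{s|X|}\le2vL|X|$. This part contributes at most $2s^2vL\,\Phi(\theta)\le s\varepsilon\Phi(\theta)$.

The complementary event has probability at most $2e^{-L^2/2}$. By Cauchy–Schwarz and $sv\le1$, it contributes at most $Cs^2v^2e^{-L^2/4}$. For small $c$ this is at most $s\varepsilon qt$. This proves (7).

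Now apply Lemma 4 to $D$, with $\lambda=\rho=\varepsilon$, $a=\varepsilon qt$, and $x+L$ in place of $x$. We have $\kappa\le2$ and
$$\frac{x+L+d\ln(1/\varepsilon)}{sN}\le\frac{2Lq^2}{s}=6vq\varepsilon.$$
Taking $w=(1-\varepsilon)\theta+\varepsilon\bar z$ gives (8). ∎

*Proof of (2).* Consider a block $[N,eN)$, with $N=e^k$, that contains an index covered by the theorem. Put $q=q_N$. Throughout the block, $q/2\le q_n\le2q$. For small $c$ we have $10q\le r$, and on the event of Theorem 1(b) we have $R_n\le10q$.

Apply Lemma 6 with $x=x_N$ at the radii
$$t=10q\,2^{-j},\qquad0\le j\le\lceil\log_2(1/q)\rceil.$$
The total failure probability is at most $(2+\log_2(1/q))\,qe^{-x_N}\le e^{-x_N}$. By (6), these probabilities sum over blocks to at most $\delta$.

Let $\bar\ell_n(\theta)\le0$. If $\|\theta\|\le10q^2$, the required bound is immediate. Otherwise choose one of the radii so that $t/2<\|\theta\|\le t$. Then $\|w\|\ge(1-4\varepsilon)\|\theta\|$ in (8), and
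$$(1-10\varepsilon)\|\theta\|^2-2C\varepsilon q\|\theta\|\le\bar D_n(\theta)\le\|\bar g_n\|\,\|\theta\|.$$
Divide by $\|\theta\|$ and use $\|\theta\|\le10q$. This gives $\|\theta\|\le\|\bar g_n\|+C'\varepsilon q$, which is (2). ∎

*Proof of (3).* Let $\xi=\sqrt N\,\bar g_{\lceil N\rceil}$, and let $U$ be an independent standard Gaussian vector. For $0<s<1$, the standard Gaussian linearization gives
$$\mathbb Ee^{s\|\xi\|^2/2}=\mathbb Ee^{\sqrt s\langle\xi,U\rangle}\le\mathbb Ee^{s\|U\|^2/2}=(1-s)^{-d/2}.$$
For $y>0$, take $a=\sqrt d+\sqrt{2y}$ and $s=1-\sqrt d/a$. Doob's inequality for reverse submartingales and $\ln z\le z-1$ yield
$$\mathbb P\big(\exists n\ge N:\|\bar g_n\|>a/\sqrt N\big)\le e^{-y}.$$

Split block $k$ into $M=\lceil x_{e^k}\rceil$ intervals as in Section 4, and take $y=x_{e^k}+\ln M$. In that block, $e^{1/(2M)}\le1+1/x_n$ and $M\le1+x_n$. Sum the failure probabilities using (6), and substitute the resulting bound into (2). ∎

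## 6. Proof of Theorem 3

In this section constants may depend on $d$ and on the model. We use the standard estimate
$$\mathbb P(\chi_d\ge z)\asymp(1+z)^{d-2}e^{-z^2/2}\qquad(z\ge0).\tag{9}$$

### 6.1. Reduction to blocks

Let $\tilde\psi$ be $\psi$ clipped to the interval $[\sqrt{L_2n},\sqrt{3L_2n}]$.

Suppose first that $\psi(n)^2\le L_2n$ infinitely often. By monotonicity, the partial sums of both $J_d(\psi)$ and $J_d(\tilde\psi)$ up to such an $n$ are at least $(\ln n)^{1/2-o(1)}$. So both series diverge.

Otherwise $\tilde\psi=\min(\psi,\sqrt{3L_2})$ eventually. Since $J_d(\sqrt{3L_2})<\infty$, the two series again converge or diverge together.

It therefore suffices to prove (a) for $\tilde\psi$. The same is true for (b). Indeed, the model below has $\|\hat\theta_n\|<\sqrt{3L_2n/n}$ eventually, so every late violation of $\tilde\psi$ also violates $\psi$. From now on, $\psi=\tilde\psi$.

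Set $N_3=16$ and $N_{k+1}=\lceil N_k\ln^2k\rceil$. Write $h=h_k=\ln k$ and $\psi_k=\psi(N_k)$. On $[N_k,N_{k+1})$ we have $L_2n\sim h$, $L_3n\sim\ln h$ and $\sum1/n\sim2\ln h$. Hence $h/2\le\psi_k^2\le4h$ for large $k$. By monotonicity of $\psi$,
$$J_d(\psi)<\infty\iff\sum_kQ_k<\infty,\qquad Q_k=h_k^{d/2-1}e^{-\psi_k^2/2}.\tag{10}$$

### 6.2. The lower bounds (b) and (c)

Let $Y\sim N(0,I_d)$ and
$$\phi(Y,\theta)=f(\|\theta\|)-\langle Y,\theta\rangle,$$
where $f$ is convex and nondecreasing, with $f(0)=0$ and $f(s)\ge s^2$. Then (A1)–(A3) hold with $r=\infty$. The loss is coercive, and $g=-Y$ has $\gamma=1$.

Every minimizer satisfies $\|\hat\theta_n\|\le\|\bar Y_n\|$. Together with the classical law of the iterated logarithm, this gives the bound used in Section 6.1. Also, if $\|\bar Y_n\|$ exceeds the left derivative of $f$ at $t$, then every minimizer has norm at least $t$.

For (c), take $f(s)=\max(ts,s^2)$, whose left derivative at $t$ is $t$. Then let $t\downarrow z/\sqrt n$.

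For (b), put $\tau_k=(\psi_k+h^{-1/2})/\sqrt{N_k}$. Then $\tau_{k+1}/\tau_k\le C/h$, so $\tau_k$ decreases from some index $k_0$ on. Let $f$ interpolate $s^2$ linearly between consecutive points $\tau_k$, for $k\ge k_0$, and let $f(s)=s^2$ above $\tau_{k_0}$. The left derivative of $f$ at $\tau_k$ is
$$\tau_k+\tau_{k+1}\le(\psi_k+Ch^{-1/2})/\sqrt{N_k}.$$

Let $S_n=n\bar Y_n$. The vectors
$$U_k=\frac{S_{N_k}-S_{N_{k-1}}}{\sqrt{N_k-N_{k-1}}}$$
are independent standard Gaussians. We have $N_{k-1}/N_k=O(h^{-2})$. So the classical law of the iterated logarithm gives $\|S_{N_{k-1}}\|/\sqrt{N_k}\le Ch^{-1/2}$ eventually, almost surely.

Consequently, for a large constant $C'$ and all large $k$, the event $\|U_k\|\ge\psi_k+C'h^{-1/2}$ forces
$$\|\hat\theta_{N_k}\|\ge\tau_k>\psi_k/\sqrt{N_k}.$$
These events are independent, and by (9) they have probabilities at least $cQ_k$. By (10) and the second Borel–Cantelli lemma, infinitely many occur. ∎

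### 6.3. The upper bound (a)

The idea is that the estimator can be nearly as large as $\|\bar g_n\|$ only at a sparse set of scales. We detect those scales through the convex conjugate of the risk.

**Step 1: reduction to Brownian motion.** Decrease $r$ so that it is finite and the closed ball of radius $r$ lies in the interior of $\Theta$. Let $A=\operatorname{Cov}(g)^{1/2}$.

We use the following consequence of Einmahl's strong approximation [12]. Partial sums of i.i.d. centered sub-Gaussian vectors can be coupled with a Brownian motion of the same covariance, with error $O(n^{1/3})$ almost surely. Thus there is a standard Brownian motion $W$ in $\mathbb R^d$ such that, with $\zeta_n=W(n)/n$,
$$\bar g_n=-A\zeta_n+O(n^{-2/3}).$$

Define
$$\Lambda(\zeta)=\max_{\|\theta\|\le r}\{\langle\zeta,A\theta\rangle-\Phi(\theta)\}.$$
This function is convex and nonnegative, and $\Lambda(0)=0$. A maximizer $\theta(\zeta)$ satisfies
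$$\|\theta(\zeta)\|^2\le\Phi(\theta(\zeta))\le\|A\|\,\|\zeta\|\,\|\theta(\zeta)\|.$$
Therefore $\|\theta(\zeta)\|\le C\|\zeta\|$ and $\Phi(\theta(\zeta))\le C\|\zeta\|^2$. It follows that
$$|\Lambda(\zeta)-\Lambda(\zeta')|\le C\max(\|\zeta\|,\|\zeta'\|)\,\|\zeta-\zeta'\|.\tag{11}$$

*Claim.* Almost surely, for all large $n$ and every minimizer $\hat\theta_n$, there is $w\in K_r$ with
$$\|w-\hat\theta_n\|\le n^{-0.6},\qquad\|Aw\|\le\|w\|+n^{-0.6},\qquad\langle\zeta_n,Aw\rangle-\Phi(w)\ge\Lambda(\zeta_n)-n^{-1.1}.\tag{12}$$

To prove this, use Lemma 6 with $N=n$, $t=q=(\ln n)/\sqrt n$ and $x=\ln^2n-d$. The failure probabilities are summable in $n$. By Theorem 1 and the classical law of the iterated logarithm, $\|\hat\theta_n\|$, $\|\bar g_n\|$ and $\|\zeta_n\|$ are all $o(t)$ almost surely.

Let $w$ be given by (8) at $\theta=\hat\theta_n$. The first inequality in (12) holds because $\varepsilon t=n^{-3/4+o(1)}$. Since $\bar D_n(\hat\theta_n)\le\|\bar g_n\|\|\hat\theta_n\|=o(t^2)$, inequality (8) also gives $\Phi(w)\le t^2$.

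For any deterministic $w\in K_t$ with $\Phi(w)\le t^2$, the variable $X=D(w)-\Phi(w)$ satisfies
$$\mathbb EX^2\le\big(\mathbb E|X|\;\mathbb E|X|^3\big)^{1/2}\le Ct^{5/2}.$$
Now $\|Aw\|$ is the standard deviation of $\langle g,w\rangle=\ell(w)-D(w)$. So $\|Aw\|\le\|w\|+Ct^{5/4}$. This holds for every such $w$ and gives the second inequality.

For the third, put $\Delta_n=\varepsilon t^2+tn^{-2/3}=o(n^{-1.1})$. By (8),
$$\bar\ell_n(\hat\theta_n)\ge\Phi(w)-\langle\zeta_n,Aw\rangle-O(\Delta_n).$$
Consider the grid points $\zeta\in n^{-1}\mathbb Z^d$ with $\|\zeta\|\le1$ and $\Phi(\theta(\zeta))\le t^2$. There are $O(n^d)$ of them, and each has $\theta(\zeta)\in K_t$. For each one, (7) and Chernoff's bound give
$$\bar D_n(\theta(\zeta))\le\Phi(\theta(\zeta))+C\varepsilon t^2$$
with probability at least $1-e^{-\ln^2n}$. Almost surely, all these bounds hold for large $n$.

The grid point $\zeta$ nearest to $\zeta_n$ eventually belongs to this set. Using (11), we get
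$$\bar\ell_n(\hat\theta_n)\le\bar\ell_n(\theta(\zeta))\le-\Lambda(\zeta_n)+O(\Delta_n).$$
Comparing the two bounds on $\bar\ell_n(\hat\theta_n)$ proves the claim.

**Step 2: what a crossing forces.** For a unit vector $\omega$, call $b>0$ *$\eta$-critical for $\omega$* if
$$\Lambda(b\omega)\le\eta b^2\qquad\text{and}\qquad\Lambda(sb\omega)\ge\Big(\frac{s-1}2-\eta\Big)b^2\quad\text{for all }s\in[1,2].$$

Fix a large $k$. As in classical proofs of the Kolmogorov–Erdős test, use the grid $n_j=N_ke^{j/h}$. We consider the indices $j\ge0$ with $n_j<N_{k+1}$; there are at most $Ch\ln h$ of them. Put
$$b_j=\frac{\psi_k}{\sqrt{n_j}},\qquad\omega_j=\frac{W(n_j)}{\|W(n_j)\|},\qquad T_j=\sqrt h\Big(\frac{\|W(n_j)\|}{\sqrt{n_j}}-\psi_k\Big),$$
$$V_j=\sqrt{\frac h{n_j}}\max_{n_j\le s\le n_{j+1}}\|W(s)-W(n_j)\|,\qquad m_j=\lceil1+|T_j|+V_j\rceil.$$
For each $j$, the variables $\omega_j$, $T_j$ and $V_j$ are independent, and $\omega_j$ is uniform on the sphere.

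Suppose that $n\in[n_j,n_{j+1})$, that (12) holds, and that $\|\hat\theta_n\|>\psi(n)/\sqrt n$. We show that, for large $k$ and a constant $C_1$:

1. $T_j+V_j\ge-4$.
2. If $m_j\le\sqrt h$, then $b_j$ is $(C_1m_j/h)$-critical for $\omega_j$.

Drop the index $j$ from $b,\omega,T,V,m$, and put $p=\|w\|$. Note that $b^2/h\ge1/(2n)$. From (12) we obtain $p\ge b(1-1/h)$ and
$$0\le\Lambda(\zeta_n)\le p(\|\zeta_n\|-p)+o(b^2/h).\tag{13}$$
Thus $\|\zeta_n\|\ge p-o(b/h)\ge b(1-2/h)$. On the other hand,
$$\|\zeta_n\|\le\frac{\psi_k+(T+V)/\sqrt h}{\sqrt{n_j}}.$$
So $T+V\ge-2\psi_k/\sqrt h\ge-4$, which is assertion 1.

The definitions also give
$$\|\zeta_n-b\omega\|\le\frac{|T|+V}{\sqrt{hn_j}}+\frac bh\le\frac{2bm}h.\tag{14}$$
Let $m\le\sqrt h$. Then $p\le2b$, and (13) and (14) yield $\Lambda(\zeta_n)\le Cb^2m/h$. For $1\le s\le2$, (12) and $\Lambda\ge0$ yield
$$\Lambda(s\zeta_n)\ge s\langle\zeta_n,Aw\rangle-\Phi(w)\ge(s-1)\Phi(w)-2n^{-1.1}\ge\frac{s-1}2b^2-\frac{b^2}h.$$
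By (11) and (14), replacing $\zeta_n$ by $b\omega$ in these two bounds costs at most $Cb^2m/h$. This proves assertion 2.

**Step 3: few scales are critical.** Fix $\omega$ and $1\le m\le\sqrt h$. Put $\eta=C_1m/h$, which is at most $1/4$ for large $k$. Suppose that $b$ and $sb$, with $s>1$, are both $\eta$-critical for $\omega$.

If $s\le2$, then $(s-1)/2-\eta\le\eta s^2\le4\eta$. So $s\le1+10\eta$.

If $s>2$, convexity and $\Lambda(0)=0$ give
$$\eta s^2b^2\ge\Lambda(sb\omega)\ge\frac s2\Lambda(2b\omega)\ge\frac{sb^2}8.$$
So $s\ge1/(8\eta)\ge\sqrt h/(8C_1)$.

All the $b_j$ lie within a factor $2h$ of each other. Cover them by three intervals, each with endpoint ratio $(2h)^{1/3}$. For large $k$ this ratio is less than $\sqrt h/(8C_1)$. Hence the critical values in any one interval lie within a factor $1+10\eta$ of each other.

Consecutive $b_j$ have ratio $e^{1/(2h)}$. So at most $3(1+20h\eta)\le Cm$ of them are critical for $\omega$. Averaging over the sphere gives
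$$\sum_j\mathbb P\big(b_j\text{ is }(C_1m/h)\text{-critical for }\omega_j\big)\le Cm.\tag{15}$$

**Step 4: summation.** From (9), the bounds $h/2\le\psi_k^2\le4h$, and the reflection principle, we have for $y\ge0$
$$\mathbb P(T_j\ge y)\le CQ_ke^{-y/2},\qquad\mathbb P(T_j\ge-y)\le CQ_ke^{3y},\qquad\mathbb P(V_j\ge y)\le Ce^{-cy^2}.$$

Let $E_{j,m}=\{m_j=m,\ T_j+V_j\ge-4\}$. On this event, $T_j\ge-m$ and $|T_j|\le\max(T_j,V_j+4)$. Hence $\max(T_j,V_j)\ge(m-6)/2$. By independence of $T_j$ and $V_j$,
$$\mathbb P(E_{j,m})\le\mathbb P\big(T_j\ge\tfrac{m-6}2\big)+\mathbb P(T_j\ge-m)\,\mathbb P\big(V_j\ge\tfrac{m-6}2\big)\le CQ_ke^{-m/4}.$$

The event $E_{j,m}$ is independent of $\omega_j$. By (15), the probability that assertions 1 and 2 both hold for some $j$ in block $k$ is at most
$$CQ_k\sum_{m\le\sqrt h}me^{-m/4}+CQ_k\,h\ln h\sum_{m>\sqrt h}e^{-m/4}\le C'Q_k.$$
By (10) and the Borel–Cantelli lemma, this happens for only finitely many $k$. Steps 1 and 2 then show that (5) fails only finitely often. ∎
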